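# Edge mode delocalization in the interacting cluster chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**Exact diagonalization of twelve spins led Goihl et al. to conclude that disorder only slightly improves the locality of the edge modes of the interacting cluster chain, and that one mode is insensitive to it for an unknown reason. We treat the same Hamiltonian rigorously in the thermodynamic limit. For two of the three edge operators, disorder is indispensable. At small coupling $J$ and disorder $\Delta\le J$, they cannot be localized on fewer than order $(J/\Delta)^2$ sites, and at $\Delta=0$ they have no conserved quasi-local extension, however slowly its tails decay. For the third operator we prove a selection rule that accounts for its insensitivity to disorder. This protection is not absolute: in the clean chain, a generic and arbitrarily weak symmetric boundary interaction removes all three exact edge modes.**

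## 1 Introduction

A chain with symmetry protected topological (SPT) order carries a qubit at its edge. To store information there in the presence of bulk excitations, one wants localized edge operators that commute with the Hamiltonian on the entire spectrum. Such strong zero modes are known for free fermions [2], for integrable chains [3,4] and for specially constructed non-integrable models [5]. Disorder has been proposed as a way to retain them more generally [6].

Goihl et al. [1] tested this proposal on the XZX cluster chain with XXZ interactions. They found a modest gain for the edge operators $\mathcal X$ and $\mathcal Z$ and none for $\mathcal Y$, and they attributed the latter to an unidentified selection rule. A related asymmetry appears in the dynamics [7].

Much has been understood since, mostly at the level of perturbation theory and numerics. Kemp, Yao and Laumann [8] traced the fast decay of edge operators in clean cluster chains to the resonant conversion of excitations at the boundary. Na et al. [9] recently found a second-order obstruction for the two odd operators in a dimerized chain. The mechanism goes back to Jermyn et al. [10], who showed within a one-domain-wall projection that boundary reflection precludes exponentially localized parafermion zero modes.

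The rigorous results point elsewhere. Edge modes are stable on the ground space [11] and can survive for prethermal times [12], and proofs of non-integrability exclude conserved operators of finite support [13]. A failing power series does not exclude a non-perturbative or slowly decaying edge mode. To our knowledge, such modes have not been ruled out in the cluster chain, nor has their localization length been bounded in terms of the disorder.

In this work we do both. We turn the reflection mechanism of Refs. [8,10] into an inequality for the full many-body Hamiltonian (Theorem 1 and Corollary 2). We then derive the selection rule (Proposition 3). Finally, we use scattering with particle production to show that exact edge modes are non-generic in a whole class of clean chains (Theorem 4).

## 2 The cluster chain with spatial disorder

We take the Hamiltonian of Ref. [1] on the half line $n=0,1,2,\dots$,

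$$H=-\sum_{n\ge1}(1+h_n)X_{n-1}Z_nX_{n+1}-J\sum_{n\ge0}\big(X_nX_{n+1}+Y_nY_{n+1}+\eta Z_nZ_{n+1}\big),\tag{1}$$

with $J>0$, $|\eta|\le1$, and $h_n$ independent and uniform in $[-\Delta/2,\Delta/2]$. For $\eta=0$ the chain is a free fermion model. We call a Hermitian operator *symmetric* if it is real in the $Z$ basis and commutes with the parity $\Pi=\prod_nZ_n$. Of the edge operators

$$\mathcal X=X_0,\qquad\mathcal Y=Y_0X_1,\qquad\mathcal Z=Z_0X_1,$$

$\mathcal Y$ is even under parity and the other two are odd.

Introduce new Pauli operators $\sigma^x_n=X_n$, $\sigma^y_n=X_{n-1}Y_nX_{n+1}$ and $\sigma^z_n=X_{n-1}Z_nX_{n+1}$, with $X_{-1}=1$. This changes supports by at most one site and turns the edge qubit into site $0$. It gives

$$H=-\sum_{n\ge1}(1+h_n)\sigma^z_n-J\sum_{n\ge0}V_n,\qquad V_n=\sigma^x_n\sigma^x_{n+1}+\sigma^x_{n-1}\big(\sigma^z_n\sigma^z_{n+1}+\eta\,\sigma^y_n\sigma^y_{n+1}\big)\sigma^x_{n+2}.\tag{2}$$

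An *excitation* is a site $n\ge1$ with $\sigma^z_n=-1$. We use the Hilbert space spanned by configurations with finitely many excitations. There, $\mathcal N$ counts excitations, $P_m$ projects onto $\mathcal N=m$, $\Omega$ is the empty bulk, and $|y\rangle$ with $y=\pm$ are the eigenvectors of $\sigma_0^y$. Parity acts as conjugation by $\sigma^y_0(-1)^{\mathcal N}$.

## 3 Dressing the edge qubit

### 3.1 Measure of locality

As in Ref. [1], we measure locality by $\operatorname{supp}(A,S)=\|A-\Gamma_S(A)\|$, where $\Gamma_S$ is the normalized partial trace outside $S$ and the norm is the operator norm. An operator is *quasi-local* if it is a norm limit of finitely supported operators. No rate of decay is assumed. It is *conserved* if $A(t)=A$ for all $t$.

Let $\langle j\rangle=1+|j|$. We write $A=O_j(\epsilon)$ if, for every $p$,

$$\|A\|+\sup_r\,\langle r\rangle^p\operatorname{supp}(A,[j-r,j+r])\le C_p\,\epsilon .$$

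For a matrix, $O_j(\epsilon)$ means $|M(n,m)|\le C_p\epsilon\langle n-j\rangle^{-p}\langle m-j\rangle^{-p}$. Constants never depend on $j$, the system size, $J$, $\Delta$ or the disorder realization. The Lieb–Robinson estimates we use are listed in Appendix A.

### 3.2 Exact dressing of the low-energy sectors

We need Theorem 1 of Yarotsky [14]. Consider on-site Hamiltonians with unique ground states and gap at least one, perturbed by finite-range terms of norm at most $\epsilon<c_1$. In every finite volume, the spectrum measured from the ground energy lies in $\bigcup_a[a(1-c_2\epsilon),a(1+c_2\epsilon)]$, where $a$ runs over the unperturbed spectrum. The constants $c_1,c_2$ depend only on the range.

Keep the terms of (2) supported in $[0,N]$. Apply this theorem on $[1,N]$ and then add $J(V_0+V_1)$, whose norm is $O(J)$. For small $J+\Delta$, the spectral clusters near $0,2,\dots,2m_*$ are then isolated by gaps of at least $3/2$, where $m_*=\lfloor c/(J+\Delta)\rfloor\ge1$.

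Fix a real even Schwartz function $w$ with $\int w=1$ and Fourier transform supported in $(-1,1)$. Set $\mathcal I(A)=\int w(t)A(t)\,dt$.

**Lemma 1.** *For small $J+\Delta$ there is an automorphism $\alpha$, commuting with both symmetries, that maps the dynamics of $H$ to that of*

$$\tilde H=2\mathcal N+\sum_{j\ge0}F_j,\qquad F_j=O_j(J+\Delta),\qquad F_jP_0=0 .$$

*The $F_j$ are symmetric and commute with $P_0,\dots,P_{m_*}$. For every quasi-local $A$, the operator $\alpha(\mathcal IA)$ also commutes with these projections.*

*Proof.* We use the spectral flow [15,16], first at finite $N$. Let $H(s)$ switch on $J$ linearly for $s\in[0,1]$ and then $h$ for $s\in[1,2]$. With time evolution generated by $H(s)$, put

$$\mathcal D(s)=\int w_1(t)\,\dot H(t)\,dt,\qquad w_1(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w,\qquad \dot U=i\mathcal DU,\quad U(0)=1,$$

where the dot is $\partial_s$. Integration by parts gives $i[\mathcal D,H]=\dot H-\mathcal I(\dot H)$. Writing $A^{[s]}=U^\dagger\mathcal I(A)U$, we obtain

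$$\partial_s(U^\dagger HU)=\dot H^{[s]} .$$

The filter removes all matrix elements between isolated clusters. The cluster projections of $U^\dagger HU$ are therefore independent of $s$ and equal $P_0,\dots,P_{m_*}$. Every $A^{[s]}$ commutes with them.

The unitary $U$ is real and preserves parity. For symmetric $A$, the block $P_0A^{[s]}P_0$ is thus a real Hermitian $2\times2$ matrix commuting with $\sigma^y$, hence a scalar. Define

$$F_j=-J\int_0^1V_j^{[s]}ds-h_j\int_1^2(\sigma^z_j)^{[s]}ds-\text{scalar},\tag{3}$$

with $h_0=0$ and the scalar chosen so that $F_jP_0=0$. Let $\alpha(A)=U(2)^\dagger AU(2)$. As $N\to\infty$, the operators converge in norm and the projections converge strongly, so all statements pass to the limit. ∎

The two ground states are thus labelled by $y=\pm$. We write $A_{y'y}=\langle y',\Omega|\alpha(A)|y,\Omega\rangle$ for ground-state matrix elements. The $\mathcal X$ and $\mathcal Z$ components of $A$ are contained in $A_{+-}$ and $A_{-+}$.

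### 3.3 A single excitation

Parity equals $-\sigma^y_0$ on $P_1$, so $P_1\tilde HP_1=\bigoplus_y(2-JL_y)$ with self-adjoint $L_y$ on $\ell^2(\{1,2,\dots\})$. Let $T[f]$ be the Toeplitz matrix with symbol $f$, and let $B=i|1\rangle\langle2|-i|2\rangle\langle1|$.

**Lemma 2.** *Let $\kappa=\Delta/J\le1$ and $\xi_j=h_j/J$. Then*

$$L_y=T[e]+\eta yB+Q_y+\sum_j\xi_jD_{y,j}+E_y,\tag{4}$$

$$L_+-L_-=2\eta B+O_0(J+\kappa).\tag{5}$$

*Here $e(k)$ is real, even and equal to $2\cos k+2\cos3k+O(J)$ in every $C^p$ norm. The symbol $e$ and the matrices $Q_y=O_0(\sqrt J)$ and $D_{y,j}=O_j(1)$ are deterministic. Finally, $|E_y(n,m)|\le C_p\kappa^2\langle n-m\rangle^{-p}$.*

The proof is in Appendix A. The term $\eta yB$ comes from $Z_0Z_1=\sigma^y_0\sigma^y_1\sigma^x_2$. It lets a reflected excitation acquire information about $\mathcal Y$, which dephases $\mathcal X$ and $\mathcal Z$.

## 4 Results

### 4.1 The odd edge modes

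**Theorem 1.** *Fix $0<|\eta|\le1$. There are $J_0,c,C>0$ such that the following holds for $\Delta\le J\le J_0$ and every $\ell\ge1$. With probability at least $1-C\exp(-cJ^2/(\Delta^2\ell))$, every operator $A$ on the first $\ell$ sites with $\|A\|\le1$ satisfies*

$$|A_{+-}|\le C\Big(\max_{0\le t\le\ell/J}\|A(t)-A\|+\frac{\Delta}{J}\sqrt\ell+\frac1\ell\Big).\tag{6}$$

*If $\Delta\ell\le cJ$, this holds for every realization.*

The proof tests $A$ on a pair of standing waves, constructed in Appendix B.

**Lemma 3.** *Let $R\ge8$ and $\kappa^2R\le1$. With probability at least $1-Ce^{-c/(\kappa^2R)}$, and always if $\kappa R\le c$, there are vectors $\varphi_\pm$ with the following properties.*

1. *$\|\varphi_y\|_\infty\le C$ and $\|\varphi_y\|\le C\sqrt R$.*
2. *The first three entries of $\varphi_+$ are $(1,0,0)$, and those of $\varphi_-$ are $(0,1,0)$.*
3. *$L_y\varphi_y=r_y+r_y'$, where $r_y$ is supported on $n\ge R/2$, $\|r_y\|\le CR^{-1/2}$ and $\|r'_y\|\le C(\kappa+R^{-2})$.*

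*Proof of Theorem 1.* We may assume that $\kappa\sqrt\ell$ is small, since (6) is otherwise trivial. Take $R=8\ell$ and let $d$ be the maximum in (6). By (5) and properties 1 and 2,

$$\omega:=\langle\varphi_+,(L_+-L_-)\varphi_-\rangle=2i\eta+O(J+\kappa),$$

so $|\omega|\ge|\eta|$.

Let $M(t)$ be the $(+,-)$ block of $P_1\alpha(A(t))P_1$. Then $M(t)=e^{-iJL_+t}M(0)e^{iJL_-t}$. Its average $\bar M$ over $[0,\ell/J]$ obeys

$$\|\bar M-M(0)\|\le d,\qquad\|L_+\bar M-\bar ML_-\|=\ell^{-1}\|M(\ell/J)-M(0)\|\le d/\ell .$$

The operator $\alpha(A)$ is within $C/\ell$ of an operator supported on $[0,R/2)$. Such an operator cannot move an excitation at $n\ge R/2$. On that excitation, its $(+,-)$ block therefore acts as multiplication by its ground-state matrix element. With $M'=\bar M-A_{+-}$, it follows that

$$\|M'r_-\|+\|M'^\dagger r_+\|\le C(d+1/\ell)R^{-1/2}.$$

Now use the identity

$$A_{+-}\,\omega=\langle\varphi_+,(L_+\bar M-\bar ML_-)\varphi_-\rangle-\langle L_+\varphi_+,M'\varphi_-\rangle+\langle\varphi_+,M'L_-\varphi_-\rangle .$$

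The first term is at most $CRd/\ell\le C'd$. In the other two, the vectors $r_\pm$ contribute at most $C(d+1/\ell)$. Since $\|M'\|\le2$, the vectors $r'_\pm$ contribute at most $C\sqrt R(\kappa+R^{-2})$. Dividing by $|\omega|$ proves (6). ∎

**Corollary 2.** *Under the assumptions of Theorem 1:*

*(a) If $\Delta=0$, every conserved quasi-local operator acts on the ground space as a combination of $1$ and $\mathcal Y$. In particular, no parity-odd quasi-local unitary is conserved.*

*(b) There are $\ell_0,c'>0$ with the following property. Let $\ell_0\le\ell\le c'(J/\Delta)^2$, and take a realization for which (6) holds. Let $\mathcal B$ be a unitary commuting with the Hamiltonian of the open $N$-site chain. Let $A$ act on the $\ell$ outermost sites at each end and be odd under the parity of the left end. Then $\|\mathcal B-A\|\ge c'$ for all sufficiently large $N$.*

*Proof.* For (a), approximate a conserved $\Psi$ within $\delta$ by a local $A$. Then $\|A(t)-A\|\le2\delta$ for all $t$. Letting $\ell\to\infty$ and then $\delta\to0$ in (6) gives $\Psi_{+-}=0$, and the same applies to $\Psi^\dagger$. Since $\Psi=\mathcal I\Psi$, it preserves the ground space. An odd operator is off-diagonal in $y$, so an odd conserved $\Psi$ annihilates the ground states and cannot be unitary. Part (b) is proved in Appendix C. ∎

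Part (b) concerns the quantity computed in Ref. [1] for products such as $\mathcal Z_L\mathcal X_R$. In long chains it stays above a constant out to distances of order $(J/\Delta)^2$, and out to all distances in the clean chain. At $\eta=0$ the odd modes are exponentially localized Majorana operators [1], so the limit $\eta\to0$ is singular.

### 4.2 The selection rule for the even edge mode

**Proposition 3.** *Let $J+\Delta$ be small, with no restriction on $\Delta/J$. For every realization, the Hermitian unitary $\hat{\mathcal Y}_h=\alpha^{-1}(\sigma^y_0)$ commutes with the dynamics on all states with at most $m_*=\lfloor c/(J+\Delta)\rfloor$ dressed excitations. Moreover,*

$$\hat{\mathcal Y}_h=\mathcal Y+O_0(J),\qquad\hat{\mathcal Y}_h=\hat{\mathcal Y}_{h=0}+O_0(J\Delta).$$

*Proof.* $\tilde H$ commutes with $\sigma^y_0(-1)^{\mathcal N}$ and with $P_m$ for $m\le m_*$. It therefore commutes with $\sigma^y_0$ on these sectors.

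On the first leg of the path, the terms of $\mathcal D$ are $O_j(J)$. On the second leg they equal $-h_j\int w_1(t)\,(\sigma^z_j(t)-\sigma^z_j)\,dt$, because $w_1$ is odd. This is $O_j(J\Delta)$, since $[H,\sigma^z_j]=O_j(J)$. Integrating $\partial_s(U\sigma^y_0U^\dagger)=i[\mathcal D,U\sigma^y_0U^\dagger]$ gives both estimates. ∎

In words, flipping $\mathcal Y$ changes the number of excitations by an odd amount, and energy conservation forbids this at low energy. The argument is an exact low-energy form of the prethermal mechanism of Ref. [12].

### 4.3 Generic boundary interactions

With sufficiently many excitations, their kinetic energy can pay for one more. The next result shows that the selection rule then generically fails.

**Theorem 4.** *Let $H=-\sum_{n\ge1}\sigma^z_n-J\sum_{n\ge0}V_n$, where the $V_n$ are any symmetric finite-range terms that are translates of one another away from the edge. Let $J$ be small, and assume that the one-excitation band is not flat. Then the following holds for every sufficiently large $L$ and Lebesgue-almost every symmetric $W$ on the first $L$ sites. For all sufficiently small $\lambda\neq0$, every conserved quasi-local operator of $H+\lambda W$ acts on the two ground states as a multiple of the identity.*

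By Lemma 2 this covers (1) with $\Delta=0$ and every $|\eta|\le1$, including the free point. The perturbation respects both symmetries and leaves the ground states degenerate. The proof is in Appendix D.

## 5 Conclusions

In the thermodynamic limit, the odd edge modes of the interacting cluster chain cannot exist without disorder. If they exist at weak disorder, they extend over at least order $(J/\Delta)^2$ sites, which is the usual weak-disorder localization length of a single excitation. The even mode is protected by the parity of the excitation number, and generic boundary interactions destroy it too in the clean chain.

These results have limits. The threshold $J_0$ is not explicit. We prove no upper bound on the localization length at $\Delta\gg J$, the regime simulated in Ref. [1]. Such a bound is a many-body localization problem; see Ref. [17]. Theorem 4 does not decide whether the even mode is exact for the unmodified Hamiltonian (1). Finally, our bounds concern the operator norm and do not determine decay rates at infinite temperature.

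## A Locality estimates and proof of Lemma 2

We use three standard consequences of Lieb–Robinson bounds [16].

- Evolution under a bounded finite-range Hamiltonian preserves $O_j(1)$, with constants that grow polynomially in time.
- If $A=O_j(1)$ and $B_k=O_k(\epsilon)$, then $\sum_k[B_k,A]=O_j(\epsilon)$.
- A flow generated for bounded time by $\sum_kB_k(s)$, with $B_k(s)=O_k(1)$, preserves $O_j(1)$. It maps a norm-one operator on $[0,\ell]$ to within $C_p\ell^{-p}$ of an operator on $[0,4\ell)$.

These evolutions converge in norm as $N\to\infty$.

**Expansion of $F_j$.** We have

$$\partial_sA(t)=i\int_0^t[\dot H,A(t-t')](t')\,dt',\qquad\partial_s(U^\dagger AU)=-iU^\dagger[\mathcal D,A]U .$$

For $A=O_j(1)$, it follows that $\partial_sA^{[s]}$ is $O_j(J)$ on the first leg and $O_j(\Delta)$ on the second. Up to scalars, (3) becomes

$$F_j=-JV_j^{[0]}+R_j-h_j(\sigma^z_j)^{[1]}+O_j(\Delta^2),\tag{7}$$

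with deterministic $R_j=O_j(J^2)$.

After subtracting a scalar, each of the four terms annihilates $P_0$ from both sides. If $F=O_j(\epsilon)$ has this property, then $F\sigma^-_m|y,\Omega\rangle=[F,\sigma^-_m]|y,\Omega\rangle$ has norm at most $C_p\epsilon\langle m-j\rangle^{-p}$, and likewise for $F^\dagger$. Hence its one-excitation matrix is $O_j(\epsilon)$.

**First term.** We have $P_0V_jP_0=0$ and $P_1V_j^{[0]}P_1=P_1V_jP_1$. In the bulk, the first two terms of $V_n$ move an excitation by one and by three sites, with amplitude one. The $\eta$ term flips at least three bulk spins unless $n=0$. The remaining terms involving site $0$ flip exactly one bulk spin. Therefore

$$P_1\sum_jV_jP_1=\bigoplus_y\big(T[2\cos k+2\cos3k]+\eta yB\big).$$

**Second term.** Apply the same Duhamel formulas to compare with the doubly infinite clean chain. The two Hamiltonians differ only at or beyond the edge. So $R_j$ differs from the $j$-th translate of a fixed operator by $O_j(J\langle j\rangle^{-q})$ for every $q$. The difference is also $O_j(J^2)$, and hence $O_j(J^{3/2}\langle j\rangle^{-q/2})$.

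The translates sum to a convolution. It is Hermitian and real, so it gives a real even correction of order $J$ to $e$. The differences, together with the missing translates at $j<0$, give $Q_y=O_0(\sqrt J)$.

**Remaining terms.** The last two terms of (7) give $D_{y,j}$ and $E_y$, using $\Delta^2/J\le\kappa^2$. This proves (4).

For (5), the last three terms of (7) are $O_j(J^2+\Delta)$. Their commutators with $\sigma^z_0$, which exchanges $|+\rangle$ and $|-\rangle$, have norm at most $C_q(J^2+\Delta)\langle j\rangle^{-q}$. Their $y$-dependent parts thus sum to $O_0(J^2+\Delta)$. Dividing by $J$ gives (5). ∎

## B Standing waves: proof of Lemma 3

**Reduction to a recurrence.** The function $2\cos k+2\cos3k=8\cos k\,(\cos^2k-\tfrac12)$ has six simple zeros, at $\pm\pi/4$, $\pm\pi/2$ and $\pm3\pi/4$. For small $J$, the symbol $e$ has six nearby simple zeros $\pm k_1,\pm k_2,\pm k_3$ and no others. Put

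$$p(k)=8\prod_{a=1}^3(\cos k-\cos k_a),\qquad q=p/e .$$

Then $q=1+O(J)$ in every $C^r$ norm. So $T[q]$ has a bounded inverse on $\ell^2$ and on $\ell^\infty$, and $T[q]T[e]-T[p]=O_0(J)$.

Let $L^R_y$ be (4) with the sum restricted to $j\le3R$. Suppressing $y$,

$$T[q]L^R=M+Q'+\sum_{j\le3R}\xi_jD'_j+E',\qquad M=T[p]+\eta yB,$$

where the primed matrices satisfy the same bounds as the unprimed ones.

Row $n$ of $Mu=f$ determines $u(n+3)$ from earlier entries, so $u(1),u(2),u(3)$ can be prescribed freely. The six characteristic roots $e^{\pm ik_a}$ are unimodular and well separated. Homogeneous solutions are therefore uniformly bounded.

Let $\gamma(n)$ be the combination of the six plane waves with $\gamma(-2)=\dots=\gamma(2)=0$ and $\gamma(3)=1$. Define

$$G_0(n,m)=\gamma(n-m),\qquad G(n,m)=1_{n>m}\,\gamma(n-m).$$

Both map $\ell^1$ boundedly to $\ell^\infty$. Moreover $MGf=f$, and $Gf$ vanishes on the first three sites.

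Let $u^{\rm hom}$ be the homogeneous solution with the entries required in property 2. Since $\|GQ'\|_{\ell^\infty\to\ell^\infty}\le C\sqrt J$, the vector $v_0=(1+GQ')^{-1}u^{\rm hom}$ is bounded. It has the same first three entries and solves $(M+Q')v_0=0$.

**Disorder.** We follow the plane-wave amplitudes through the sample, in the spirit of Prüfer variables. For $1\le j\le3R$ define

$$v_j=v_{j-1}-\xi_jG_0D'_jv_{j-1},\qquad u=v_0-\sum_{j\le3R}\xi_jGD'_jv_{j-1}.$$

The difference $v_j-v_0$ is a combination of the six plane waves, with coefficient vector $a_j\in\mathbb C^6$. The increment $a_j-a_{j-1}$ is $\xi_j$ times a vector of norm at most $C(1+|a_{j-1}|)$ that depends only on $\xi_1,\dots,\xi_{j-1}$. Thus $a_j$ is a martingale.

Stop it when $|a_j|$ first exceeds $1$. Azuma's inequality gives

$$\mathbb P\Big(\max_{j\le3R}|a_j|>1\Big)\le Ce^{-c/(\kappa^2R)} .$$

If $\kappa R\le c$, then $|a_j|\le(1+C\kappa)^{3R}-1\le1$ for every realization. From now on assume $\max_j|a_j|\le1$, so that all $v_j$ are uniformly bounded.

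For $0\le j\le3R$,

$$u-v_j=-\sum_{i>j}\xi_iGD'_iv_{i-1}+\sum_{i\le j}\xi_i(G_0-G)D'_iv_{i-1}.$$

Every summand is $O(\kappa)$ at each site $n$. A summand in the first sum decays rapidly in $i-n$ when $n<i$. A summand in the second decays rapidly in $n-i$ when $n>i$. Hence

$$|u(n)-v_j(n)|\le C\kappa\langle n-j\rangle,\tag{8}$$

and $|u(n)-v_{3R}(n)|\le C\kappa$ for $n\ge3R$. In particular, $u$ is bounded.

By construction,

$$T[q]L^Ru=Q'(u-v_0)+\sum_{j\le3R}\xi_jD'_j(u-v_{j-1})+E'u .$$

By (8), the first term has $\ell^2$ norm at most $C\kappa$, and the other two have $\ell^\infty$ norm at most $C\kappa^2$. The same decomposition then holds for $L^Ru$.

**Cutoff.** Let $\chi$ equal $1$ on $[1,R]$, decrease linearly to $0$ at $2R$, and vanish beyond. Set $\varphi=\chi u$, which has properties 1 and 2. Then

$$L\varphi=[L^R,\chi]u+\chi L^Ru+(L-L^R)\varphi .$$

The commutator term is $O(1/R)$ pointwise and decays rapidly with the distance from $[R,2R]$. Let $r$ be its restriction to $n\ge R/2$, so that $\|r\|\le CR^{-1/2}$. The rest of the commutator term and the last term have norm $O(R^{-2})$. The middle term has norm at most $C(\kappa+\kappa^2\sqrt R)\le2C\kappa$. This gives property 3. ∎

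## C Finite chains: proof of Corollary 2(b)

Suppose $\|\mathcal B_N-A_N\|\le\delta<1$ for infinitely many $N$. Pass to a subsequence along which $A_N$ and the couplings seen from the right end converge. The limit $A$ acts on two decoupled half-infinite chains. It is odd under the left parity, and

$$\|A^\dagger A-1\|\le3\delta,\qquad\sup_t\|A(t)-A\|\le2\delta .$$

Hence $\|A-\mathcal IA\|\le C\delta$. As in Lemma 1, $\mathcal IA$ preserves the four-dimensional ground space. The ground-space matrix of $A$ therefore has singular values at least $1-C\delta$.

By oddness, this matrix is off-diagonal in the left label $y$. Its $(+,-)$ block is a $2\times2$ matrix on the right qubit with norm at least $1-C\delta$. The numerical radius of a matrix is at least half its norm, so some right ground state $\rho$ gives this block an expectation of modulus at least $\tfrac12-C\delta$.

Let $A'=(\mathrm{id}\otimes\rho)(A)$. It acts on the first $\ell$ sites and has norm at most $2$. Since $\rho$ is stationary, $\|A'(t)-A'\|\le2\delta$. Applying (6) to $A'/2$ gives

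$$\tfrac12-C\delta\le C\big(\delta+\kappa\sqrt\ell+1/\ell\big).$$

This forces $\delta>c'$ if $\ell_0$ is large and $c'$ is small. ∎

## D Particle production: proof of Theorem 4

The proof of Lemma 1 and the comparison with the doubly infinite chain in Appendix A use only the properties assumed in Theorem 4. Far from the edge, one excitation therefore evolves with a smooth, even, positive dispersion $\varepsilon(k)$, which is non-constant by assumption.

Append to the path a third leg that switches on $\lambda W$. The dressed Hamiltonian becomes $\tilde H+F_\lambda$, where

$$F_\lambda=\lambda F_W+O_0(\lambda^2),\qquad F_W=\alpha(\mathcal IW)-\text{scalar},\qquad F_\lambda P_0=F_WP_0=0 .$$

Constants may now depend on $J$ and $W$.

**Step 1: scattering states.** We use the Haag–Ruelle construction [14,18]. Choose an open interval $I$ on which $\varepsilon'>0$ and $\varepsilon''\ne0$, and write $\varepsilon(I)=(E_1,E_2)$. Choose $n\ge1$ with $nE_2>(n+1)E_1$. There are then $2n+1$ distinct momenta in $I$ satisfying

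$$\sum_{i=1}^n\varepsilon(k_i)=\sum_{i=1}^{n+1}\varepsilon(k'_i).$$

Take normalized wave packets $f_i$ and $f'_i$ whose Fourier transforms are smooth and are nonzero at, and supported near, $-k_i$ and $k_i'$ respectively. Make all supports and their reflections $k\to-k$ pairwise disjoint. Evolve the packets freely with $\varepsilon$, and set

$$\phi(t)=\prod_i\Big(\sum_{x\ge1}f_i(t,x)\sigma^-_x\Big)\Omega ,$$

with $\phi'(t)$ defined likewise.

By non-stationary phase, as $t\to-\infty$ the excitations in $\phi(t)$ are at distance at least $c|t|$ from each other and from the edge, up to errors $O(|t|^{-\infty})$. On such a configuration, $F_j$ commutes with all creation operators except the one nearest to $j$, up to rapidly decaying errors. Since $F_jP_0=0$ and $[F_j,P_1]=0$, the operator $\tilde H$ acts as the sum of the one-excitation Hamiltonians. In the same way, any $F=O_0(1)$ with $FP_0=0$ gives $\|F|y\rangle\phi(t)\|=O(|t|^{-\infty})$. Hence

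$$\|(i\partial_t-\tilde H-F_\lambda)|y\rangle\phi(t)\|=O(|t|^{-\infty}).$$

Integrating in time yields exact solutions $\Phi^\lambda_y(t)=|y\rangle\phi(t)+O(|t|^{-\infty})$ as $t\to-\infty$, uniformly in small $\lambda$. Likewise there are solutions $\Phi'^\lambda_y(t)$ asymptotic to $|y\rangle\phi'(t)$ as $t\to+\infty$.

For a large parameter $\tau$, fixed below, define the $t$-independent matrix

$$s_{y'y}(\lambda)=\langle\Phi'^\lambda_{y'}(t+\tau)\,|\,\Phi^\lambda_y(t-\tau)\rangle .$$

The numbers of incoming and outgoing excitations differ by one, so parity makes $s$ off-diagonal.

**Step 2: a criterion.** Let $\Psi$ be a conserved quasi-local operator of $H+\lambda W$. We may take it Hermitian. Its dressed form $\tilde\Psi$ preserves the ground space and acts there as a matrix $\psi$.

Approximating $\tilde\Psi$ by local operators shows that

$$\tilde\Psi|y\rangle\phi(t)-\sum_{y'}\psi_{y'y}|y'\rangle\phi(t)\to0\qquad(t\to-\infty).$$

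Because $\tilde\Psi$ is conserved, $\tilde\Psi\Phi_y^\lambda=\sum_{y'}\psi_{y'y}\Phi^\lambda_{y'}$ holds exactly, and similarly for $\Phi'^\lambda$. Therefore $\psi$ commutes with $s$, with $s^\dagger$, and with $[s,s^\dagger]$. If

$$\nu(\lambda):=|s_{-+}(\lambda)|^2-|s_{+-}(\lambda)|^2\neq0,$$

the last condition makes $\psi$ diagonal, and the first then makes it scalar. It suffices to show that $\nu(\lambda)\ne0$.

**Step 3: first order in $\lambda$.** The overlap $\langle\Phi'^\lambda_{y'}(t+\tau)|\Phi^0_y(t-\tau)\rangle$ tends to $s_{y'y}(\lambda)$ as $t\to-\infty$ and to $s_{y'y}(0)$ as $t\to+\infty$. Its time derivative is $i\langle\Phi'^\lambda_{y'}|F_\lambda|\Phi^0_y\rangle$.

This derivative is $O(|\lambda|\langle t\rangle^{-2})$, by the decay of $F_\lambda\Phi^0$ for $t<0$ and of $F_\lambda\Phi'^\lambda$ for $t>0$. At fixed time, $\Phi'^\lambda\to\Phi'^0$ as $\lambda\to0$. Dominated convergence gives

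$$s(\lambda)=s(0)-i\lambda\,b(F_W)+o(\lambda),\qquad b_{y'y}(F)=\int\langle\Phi'^0_{y'}(t+\tau)|F|\Phi^0_y(t-\tau)\rangle\,dt .\tag{9}$$

The map $W\mapsto b(F_W)$ is linear and continuous in the norms defining $O_0(1)$. Also, $b$ is invariant under time evolution of $F$. So if $F$ is local, symmetric and annihilates $P_0$, then $W=\alpha^{-1}(F)$ satisfies $b(F_W)=b(F)$.

**Step 4: a perturbation with nonzero amplitude.** Let $\Lambda=[1,C_0\tau]$ contain the packets of $\phi(-\tau)$ and $\phi'(\tau)$. Let $\zeta$ and $\zeta'$ be the components of these vectors with all excitations in $\Lambda$. On $\{0\}\cup\Lambda$ define

$$K=|-\rangle\langle+|\otimes|\zeta'\rangle\langle\zeta|,\qquad F_\theta=e^{i\theta}(K+K^{\mathsf T})+\text{h.c.},$$

where $K^{\mathsf T}=|-\rangle\langle+|\otimes|\bar\zeta\rangle\langle\bar\zeta'|$. The operator $F_\theta$ is symmetric and annihilates $P_0$.

Put $g(t)=\prod_i\langle f_i,f_i(t)\rangle$ and $g'(t)=\prod_i\langle f_i',f'_i(t)\rangle$. The packets are spatially separated, so many-particle overlaps factorize into one-particle overlaps up to $O(\tau^{-\infty})$. Complex conjugation reverses momenta, and packets with disjoint momentum supports are orthogonal. Uniformly in $t$, we obtain

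$$F_\theta\Phi^0_y(t-\tau)=e^{i\theta}\delta_{y,+}\,g(t)\,\Phi'^0_-(\tau)+O(\tau^{-\infty})\qquad(t\le0),$$

$$F_\theta\Phi'^0_{y}(t+\tau)=e^{-i\theta}\delta_{y,-}\,g'(t)\,\Phi^0_+(-\tau)+O(\tau^{-\infty})\qquad(t\ge0).$$

In the first line, $K^\dagger$ and $K^{\mathsf T}$ require $n+1$ excitations and do not contribute, while $\bar K$ is suppressed by the momentum mismatch. In the second line, $K^{\mathsf T}$ is suppressed in the same way. There, $K$ and $\bar K$ could act when one excitation has left $\Lambda$. Those amplitudes also consist of overlaps between disjoint momentum supports.

Unitarity and the asymptotic form of the states give

$$\langle\Phi'^0_{y}(t+\tau)|\Phi'^0_-(\tau)\rangle=\delta_{y,-}\overline{g'(t)},\qquad\langle\Phi^0_+(-\tau)|\Phi^0_y(t-\tau)\rangle=\delta_{y,+}\,g(t).$$

We use these formulas in (9) for $|t|\le\tau^2$. For $|t|>\tau^2$, the relevant packets lie outside $\Lambda$ and the integrand is $O(|t|^{-\infty})$. Thus, as $\tau\to\infty$ and uniformly in $\theta$,

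$$b_{-+}(F_\theta)=e^{i\theta}\beta+o(1),\qquad b_{+-}(F_\theta)=o(1),\qquad\beta=\int g\,\overline{g'}\,dt .\tag{10}$$

The functions $g$ and $g'$ are Fourier transforms of smooth non-negative energy densities. Both densities are positive at the common energy chosen in Step 1, so $\beta>0$. Fix $\tau$ so that the errors in (10) are smaller than $\beta/4$.

**Step 5: genericity.** Write $b=b(F_W)$. By (9), each of the following three cases gives a real polynomial $\mathcal Q(W)$ such that $\mathcal Q(W)\neq0$ implies $\nu(\lambda)\neq0$ for all small $\lambda\neq0$.

- If $\nu(0)\ne0$, take $\mathcal Q=\nu(0)$.
- If $\nu(0)=0$ but $s(0)\ne0$, take $\mathcal Q=\nu'(0)=2\operatorname{Im}\big(\overline{s_{-+}(0)}\,b_{-+}-\overline{s_{+-}(0)}\,b_{+-}\big)$.
- If $s(0)=0$, take $\mathcal Q=\lim_{\lambda\to0}\nu(\lambda)/\lambda^2=|b_{-+}|^2-|b_{+-}|^2$.

In each case, (10) shows that $\mathcal Q(\alpha^{-1}F_\theta)\ne0$ for a suitable $\theta$. Truncation preserves symmetry, and $\mathcal Q$ is continuous. So for every large $L$, $\mathcal Q$ is a nonzero polynomial on the symmetric operators supported on the first $L$ sites. Its zero set has Lebesgue measure zero, and Step 2 completes the proof. ∎
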